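# A short proof of the large deviation principles for the Fleming–Viot process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Dawson and Feng's sample path large deviation principle for the Fleming–Viot process with neutral mutation and selection. The initial measure and the mutation measure are arbitrary. The lower bound is deduced from the upper bound, and one explicit perturbation of the path replaces the analysis of the process near the boundary of the simplex. No large deviation theorem is quoted. The same argument treats the equilibrium measures. Some assertions of the original paper are false as printed; we prove their correct forms and give counterexamples to the printed ones.

## 1. Introduction

### 1.1 Statements

Let $E$ be a compact Hausdorff space, with the σ-field generated by $C(E)$. Let $M$ be the compact space of probability measures on $E$, with the weak topology. The reader may take $E=[0,1]$. Other choices of $E$ give the finite allele model and the finer topologies of [1] (see Section 6).

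We write $m(\phi)=\int\phi\,dm$, and $\operatorname{Var}_m$, $\operatorname{Cov}_m$ for variance and covariance under $m$. We write $m\prec\lambda$ if $m(\phi)=0$ for every continuous $\phi\ge0$ with $\lambda(\phi)=0$. This says that $\operatorname{supp}m\subset\operatorname{supp}\lambda$.

A family $P_\gamma$ satisfies the *large deviation principle (LDP) with good rate function* $I$ if the sets $\{I\le r\}$ are compact and

$$\limsup_{\gamma\to0}\gamma\log P_\gamma(F)\le-\inf_F I,\qquad \liminf_{\gamma\to0}\gamma\log P_\gamma(G)\ge-\inf_G I$$

for closed $F$ and open $G$. If $E$ is not metrizable, these sets may be nonmeasurable. We then use outer measure for $F$ and inner measure for $G$.

Fix $T>0$, $\theta\ge0$, measures $\nu,\nu_0\in M$, and a symmetric $V\in C(E^2)$. Put

$$a=\frac\theta2,\qquad \lambda=\nu+\theta\nu_0,\qquad A\phi=a(\nu_0(\phi)-\phi),$$

$$W_m(x)=\int V(x,y)\,m(dy),\qquad V(m)=m(W_m).$$

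Let $\Omega$ be the space of continuous paths $\mu:[0,T]\to M$ with $\mu_0=\nu$. Its topology is that of uniform convergence of each function $t\mapsto\mu_t(\phi)$, $\phi\in C(E)$. Its σ-field is generated by the coordinate process $X$.

A *Fleming–Viot law* $P^V_\gamma$ with sampling rate $\gamma$ is any probability on $\Omega$ under which, for every $\phi\in C(E)$,

$$X_t(\phi)-\int_0^t\big[X_s(A\phi)+\operatorname{Cov}_{X_s}(\phi,W_{X_s})\big]ds \tag{1}$$

is a continuous martingale with quadratic variation $\gamma\int_0^t\operatorname{Var}_{X_s}(\phi)\,ds$. This is the martingale problem for the generator in [1, (2.16)]. By Doob's $L^2$ inequality, the property survives bounded pointwise limits in $\phi$. It therefore holds for every bounded measurable $\phi$, with almost surely continuous paths.

A *control* of $\mu\in\Omega$ is a function $h\in L^2(dt\,\mu_t(dx))$ such that

$$\mu_t=\nu+\int_0^t\big[a(\nu_0-\mu_s)+h_s\mu_s\big]ds,\qquad 0\le t\le T. \tag{2}$$

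A path has at most one control. Taking total masses gives $\mu_t(h_t)=0$ for almost every $t$.

**Theorem 1 (paths).** *The laws $P_\gamma^V$ satisfy the LDP on $\Omega$ with the good rate function*

$$I_V(\mu)=\frac12\int_0^T\operatorname{Var}_{\mu_t}(h_t-W_{\mu_t})\,dt$$

*if $\mu$ has a control $h$ and $\mu_t\prec\lambda$ for all $t$, and $I_V(\mu)=\infty$ otherwise.*

For $\theta>0$, let $\Pi_\gamma$ be the Dirichlet law on $M$. Under it, the masses of any finite measurable partition $(B_i)$ are Dirichlet distributed with parameters $\theta\nu_0(B_i)/\gamma$. The equilibrium law is $\Pi^V_\gamma(dm)\propto e^{V(m)/\gamma}\Pi_\gamma(dm)$. With $H$ denoting relative entropy, put $S(m)=\theta H(\nu_0|m)$ if $m\prec\nu_0$, and $S(m)=\infty$ otherwise.

**Theorem 2 (equilibrium).** *The laws $\Pi^V_\gamma$ satisfy the LDP on $M$ with the good rate function $S-V-\inf_M(S-V)$.*

### 1.2 Previous work

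Dawson and Feng [1] treated paths started from a measure of full support. Their proof uses an exponential tightness estimate, Pukhalskii's theorem, the Freidlin–Wentzell theorem for a modified diffusion, a lemma on paths that hit the boundary, and the Dawson–Gärtner projective limit theorem. With selection they obtain only a local LDP.

Their sequel [2] uses the weak topology, relaxes the initial condition and obtains the full LDP with selection. It does so through a detailed study of the finite-type process near the boundary. Feng and Xiong [3] treat the neutral process started on the boundary, again by a detailed boundary analysis. These are the best results and proofs I know for this model. Fatheddin and Xiong [4] apply the weak convergence method to a different model, with Brownian mutation.

The equilibrium LDP in the weak topology goes back to Lynch and Sethuraman [5] and to [2]. See also Ganesh and O'Connell [6] and, for a recent proof, Perrault [7].

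### 1.3 What is new

The contribution is the proof. I do not claim the theorems on $[0,1]$ as new. There are four simplifications.

1. **One family of exponential martingales gives both neutral bounds.** Doob's inequality and a finite intersection argument give the upper bound, and the lower bound follows from it. This removes the exponential tightness estimate and the three large deviation theorems used in [1].
2. **There is no boundary analysis.** Formula (7) handles all initial measures, all mutation measures and all paths at once.
3. **Selection is a bounded continuous tilt.** The full LDP follows without the local Hölder estimates of [1].
4. **The equilibrium theorem has the same proof.** It needs no Stirling asymptotics.

The ingredients have precedents. Exponential martingales and the Riesz representation of the action are used in [8, 9]. Lemma 3(b) is the Gärtner–Ellis exposed point argument, in a nonlinear form related to de Acosta's [10]. Following the deterministic flow for a short time, and mixing with it, are devices from hydrodynamic large deviations [11]. Merging types is used in [1], and the Girsanov transformation for selection comes from [12]. Identity (9) is the Markov–Krein identity of Cifarelli and Regazzini [13].

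Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2. Section 6 compares the results with the statements in [1] and is not used in the proofs.

## 2. A general lemma

**Lemma 3.** *Suppose that $P_\gamma$ satisfies the upper bound with a good rate function $I$. Let $J$ be bounded, continuous and measurable.*

*(a) (Varadhan.) The function $I-J$ has compact level sets, and the measures $e^{J/\gamma}P_\gamma$ satisfy the upper bound with $I-J$. They satisfy the corresponding lower bound if $P_\gamma$ satisfies the lower bound with $I$.*

*(b) Suppose also that $J\le I$ and $\int e^{J/\gamma}dP_\gamma=1$. If a measurable open set $G$ contains the contact set $\{I=J\}$, then*

$$\liminf_{\gamma\to0}\gamma\log P_\gamma(G)\ge-\sup_GJ.$$

*Proof.* (a) A level set of $I-J$ is a closed subset of a level set of $I$. For the upper bound, split a closed set $F$ into the finitely many closed sets $F\cap\{k\varepsilon\le J\le(k+1)\varepsilon\}$. For the lower bound at a point $x$ of an open set $G$, use $G\cap\{J>J(x)-\varepsilon\}$. Then let $\varepsilon\to0$.

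(b) The function $I-J$ has compact level sets and is positive on the closed set $G^c$. So its infimum there is positive. By (a), $\int_{G^c}e^{J/\gamma}dP_\gamma\to0$. Hence

$$e^{\sup_GJ/\gamma}P_\gamma(G)\ge\int_Ge^{J/\gamma}dP_\gamma\to1.\qquad\blacksquare$$

## 3. Theorem 1 without selection

In this section $V=0$, and we write $P_\gamma$ and $I$ for $P^0_\gamma$ and $I_0$.

### 3.1 Exponential martingales and the action

A *test function* is a finite sum $f_t(x)=\sum_k\chi_k(t)\phi_k(x)$ with $\chi_k\in C^1[0,T]$ and $\phi_k\in C(E)$. Define bounded continuous functions on $\Omega$ by

$$\ell^f_t(\mu)=\mu_t(f_t)-\nu(f_0)-\int_0^t\mu_s(\partial_sf_s+Af_s)\,ds,$$

$$J^f_t(\mu)=\ell^f_t(\mu)-\frac12\int_0^t\operatorname{Var}_{\mu_s}(f_s)\,ds .$$

By (1) and the product rule, $\ell^f_t(X)$ is a martingale with quadratic variation $\gamma\int_0^t\operatorname{Var}_{X_s}(f_s)\,ds$. Everything here is bounded, so

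$$e^{J^f_t(X)/\gamma}\ \text{ is a martingale with mean one.} \tag{3}$$

**Lemma 4.** *If $\mu$ has a control $h$, then*

$$J^f_t(\mu)=\frac12\int_0^t\big[\operatorname{Var}_{\mu_s}(h_s)-\operatorname{Var}_{\mu_s}(h_s-f_s)\big]ds, \tag{4}$$

*and $\sup_fJ^f_T(\mu)=\frac12\int_0^T\operatorname{Var}_{\mu_s}(h_s)\,ds$. If $\mu$ has no control, then $\sup_fJ_T^f(\mu)=\infty$.*

*Proof.* Test functions are dense in $L^2(dt\,\mu_t(dx))$, whose norm we denote by $\|\cdot\|$. If $h$ is a control, integration by parts in (2) gives

$$\ell^f_t(\mu)=\int_0^t\mu_s(h_sf_s)\,ds=\int_0^t\operatorname{Cov}_{\mu_s}(h_s,f_s)\,ds.$$

Completing the square gives (4), and density gives the supremum.

Conversely, suppose $c=\sup_fJ^f_T(\mu)<\infty$. Then $\ell_T^f(\mu)\le c+\frac12\|f\|^2$, and scaling $f$ gives $|\ell^f_T(\mu)|\le\sqrt{2c}\,\|f\|$. By the Riesz theorem,

$$\ell^f_T(\mu)=\int_0^T\mu_s(h_sf_s)\,ds$$

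for some $h\in L^2$. Take $f_s=\chi(s)\phi$, where $\chi$ decreases from $1$ to $0$ on $[t-\varepsilon,t]$ and is constant before and after. Letting $\varepsilon\to0$ gives (2) tested against $\phi$. ∎

### 3.2 The upper bound and compactness of level sets

Fix $r\ge0$. Let $\mathcal K$ be the family of closed measurable sets

$$K_{f,s}=\{\mu: J_t^f(\mu)-J_s^f(\mu)\le r\ \text{ for all }t\in[s,T]\},$$

$$K_\phi=\{\mu:\mu_t(\phi)=0\ \text{ for all }t\}.$$

Here $f$ is a test function, $s\in[0,T]$, and $\phi\ge0$ is continuous with $\lambda(\phi)=0$. By Lemma 4, $\bigcap\mathcal K=\{I\le r\}$.

By (3) and Doob's maximal inequality, $P_\gamma(K_{f,s}^c)\le e^{-r/\gamma}$. Also $P_\gamma(K_\phi)=1$, because (1) gives $\mathbb EX_t(\phi)=-a\int_0^t\mathbb EX_s(\phi)\,ds\le0$.

**Claim.** *A net $(\mu^\alpha)$ that lies eventually in each member of $\mathcal K$ has a subnet converging to a point of $\{I\le r\}$.*

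By Tychonoff's theorem, pass to a subnet such that $\mu_t^\alpha$ has a limit $\mu_t$ for every $t$. Fix $\phi\in C(E)$ with $|\phi|\le1$, and $\delta>0$. Consider the finitely many sets $K_{f,s}$ with $f=\pm\phi/\sqrt\delta$ and $s\in\delta\mathbb Z\cap[0,T]$. Eventually $\mu^\alpha$ lies in all of them. Then, for these $s$,

$$|\mu^\alpha_t(\phi)-\mu^\alpha_s(\phi)|\le(r+\tfrac12)\sqrt\delta+\theta\delta,\qquad s\le t\le(s+\delta)\wedge T. \tag{5}$$

The limit $\mu$ also satisfies (5). So $\limsup_\alpha\sup_t|\mu^\alpha_t(\phi)-\mu_t(\phi)|$ is at most twice the right side of (5). Letting $\delta\to0$ shows that the convergence is uniform. Thus $\mu\in\Omega$, and $\mu$ lies in each of the closed sets in $\mathcal K$. This proves the claim.

In particular, $\{I\le r\}$ is compact. Now let $F$ be closed, with $\inf_FI>r$. Then $F$ misses some finite intersection $K_1\cap\dots\cap K_N$ of members of $\mathcal K$. Otherwise, choosing a point of $F$ in each finite intersection would give a net contradicting the claim. Hence

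$$P_\gamma(F)\le Ne^{-r/\gamma}\qquad\text{for all }\gamma>0,$$

which proves the upper bound.

### 3.3 The lower bound for finitely many types

Let $E=\{1,\dots,n\}$, suppose that $\lambda$ charges every point, and write $p=\nu_0$. For an absolutely continuous path $x$ in the simplex, the definition of $I$ reads

$$I(x)=\frac12\int_0^T\sum_i\frac{v_i(t)^2}{x_i(t)}\,dt,\qquad v=\dot x-a(p-x), \tag{6}$$

with $0/0=0$. When this is finite, the control is $(v_i/x_i)$, and $v\in L^2(dt)$ because $x_i\le1$.

Let $G$ be open, $x\in G$ and $I(x)<r$. We show that $\liminf\gamma\log P_\gamma(G)\ge-r$.

**Step 1: move the path off the boundary.** The deterministic flow $\bar x(t)=e^{-at}\nu+(1-e^{-at})p$ has positive coordinates for $t>0$. For small $\delta>0$, put $c=(1-\delta)e^{-a\delta}$ and

$$y(t)=\bar x(t)+c\,(x-\bar x)\big((t-\delta)^+\big). \tag{7}$$

Then $y=\bar x$ on $[0,\delta]$. For $t\ge\delta$ we have $\bar x(t)\ge e^{-a\delta}\bar x(t-\delta)$ coordinatewise, so

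$$y(t)\ge c\,x(t-\delta)+\delta\,\bar x(t).$$

Thus $y\in\Omega$. By linearity, $\dot y-a(p-y)$ equals $0$ before time $\delta$ and $c\,v(t-\delta)$ afterwards.

Since $y(t)\ge c\,x(t-\delta)$, formula (6) gives $I(y)\le cI(x)<r$. Since $y\ge\delta\bar x$, the coordinates of $y$ are bounded away from zero on $[\delta,T]$. So $y$ has a control $g\in L^2([0,T];\mathbb R^n)$. Finally, $y\to x$ uniformly as $\delta\to0$. Fix $\delta$ with $y\in G$.

**Step 2: locate a contact set.** Put $b_i(z,u)=a(p_i-z_i)+z_i(u_i-z\cdot u)$, so that $\dot y=b(y,g)$.

Let $f$ be a test function, and let $z$ be any path with $I(z)=J_T^f(z)$. By (4), the control of $z$ is $f_t-z(t)\cdot f_t$. Hence

$$\dot z=b(z,f),\qquad J^f_T(z)=\frac12\int_0^T\operatorname{Var}_{z(t)}(f_t)\,dt. \tag{8}$$

On the simplex,

$$|b(z,f)-b(y,g)|\le C|f-g|+C(1+|g|)\,|z-y|.$$

Gronwall's inequality gives $\|z-y\|_\infty\le C'\|f-g\|_{L^2(dt)}$, with $C'$ independent of $f$ and $z$.

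The last expression in (8) is continuous in $(z,f)\in\Omega\times L^2(dt)$, and it equals $I(y)<r$ at $(y,g)$. So if $f$ is close enough to $g$ in $L^2(dt)$, then

$$\{I=J_T^f\}\subset G\cap\{J_T^f<r\}.$$

By (3) and Lemma 4, we may apply Lemma 3(b) to the open set on the right. This gives the required bound.

### 3.4 The lower bound in general

Let $G$ be open, $\mu\in G$ and $I(\mu)<\infty$. There are a continuous $\psi:E\to\mathbb R^d$ and $\varepsilon>0$ such that $G$ contains every path $\mu'$ with $\sup_t|\mu'_t(\psi)-\mu_t(\psi)|<3\varepsilon$.

Let $D\subset\mathbb R^d$ be the support of $\lambda\circ\psi^{-1}$. Choose distinct $u_1,\dots,u_n\in D$ that form an $\varepsilon$-net of $D$. Let $\pi(x)$ be the least index $i$ minimizing $|\psi(x)-u_i|$, and write $\pi m$ for the image of a measure $m$. Each cell $B_i=\{\pi=i\}$ contains the preimage of a ball around $u_i$, so $\lambda(B_i)>0$.

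Put $\rho=\operatorname{dist}(\psi,D)$. Then $|\psi-u_\pi|\le\varepsilon+\rho$ and $\lambda(\rho)=0$. So $\mu\in K_\rho$, and $X\in K_\rho$ almost surely. Therefore, up to a null set,

$$\{X\in G\}\supset\Big\{\sup_t\Big|\sum_iu_i\big(X_t(B_i)-\mu_t(B_i)\big)\Big|<\varepsilon\Big\}.$$

The event on the right says that $\pi X$ lies in an open neighbourhood of $\pi\mu$.

Applying (1) to functions of $\pi$ shows that $\pi X$ is a Fleming–Viot process on $\{1,\dots,n\}$, with data $\pi\nu$ and $\pi\nu_0$. If $h$ is the control of $\mu$, then $\pi\mu$ has $v_i(t)=\mu_t(h_t1_{B_i})$ in (6). By the Cauchy–Schwarz inequality,

$$\frac{v_i(t)^2}{\mu_t(B_i)}\le\mu_t(h_t^21_{B_i}),$$

so the action of $\pi\mu$ is at most $I(\mu)$. Section 3.3 now gives $\liminf\gamma\log P_\gamma(G)\ge-I(\mu)$. This proves Theorem 1 for $V=0$.

## 4. Selection

Under $P^V_\gamma$, Itô's formula gives

$$\tfrac12V(X_t)=\tfrac12V(\nu)+N_t+\int_0^t\Big[X_s(AW_{X_s})+\operatorname{Var}_{X_s}(W_{X_s})+\tfrac\gamma2\,q(X_s)\Big]ds.$$

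Here $q(m)=\int V(x,x)\,m(dx)-V(m)$, and $N$ is a bounded continuous martingale with

$$d\langle N\rangle_t=\gamma\operatorname{Var}_{X_t}(W_{X_t})\,dt,\qquad d\langle N,X(\phi)\rangle_t=\gamma\operatorname{Cov}_{X_t}(\phi,W_{X_t})\,dt.$$

To justify this, apply the ordinary Itô formula to a finite sum $\frac12\sum_k\pm X_t(\phi_k)^2$. By the Stone–Weierstrass theorem and polarization, the sums $\sum_k\pm\phi_k(x)\phi_k(y)$ approximate $V$ uniformly. All terms then converge uniformly.

By Girsanov's theorem,

$$P_\gamma=\exp\Big(-\frac{N_T}\gamma-\frac{\langle N\rangle_T}{2\gamma^2}\Big)P^V_\gamma$$

is a Fleming–Viot law without selection. Substituting for $N_T$ gives

$$\frac{dP^V_\gamma}{dP_\gamma}=\exp\Big(\frac{\Phi(X)}\gamma-\frac12\int_0^Tq(X_t)\,dt\Big),$$

where

$$\Phi(\mu)=\tfrac12V(\mu_T)-\tfrac12V(\nu)-\int_0^T\Big[\mu_t(AW_{\mu_t})+\tfrac12\operatorname{Var}_{\mu_t}(W_{\mu_t})\Big]dt .$$

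The same approximation shows that $\Phi$ is bounded, continuous and measurable. The term containing $q$ is bounded by $T\|V\|_\infty$, so it does not affect the LDP. By Section 3 and Lemma 3(a), $P_\gamma^V$ satisfies the LDP with the good rate function $I-\Phi$.

If $\mu$ has a control $h$, the product rule and (2) give

$$\tfrac12V(\mu_T)-\tfrac12V(\nu)=\int_0^T\big[\mu_t(AW_{\mu_t})+\operatorname{Cov}_{\mu_t}(h_t,W_{\mu_t})\big]dt.$$

Completing the square shows that $I-\Phi=I_V$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

For bounded measurable $f$, put $J^f(m)=\theta\,[\nu_0(f)-\log m(e^f)]$. The variational formula for relative entropy [14] says that

$$\sup_fJ^f(m)=\theta H(\nu_0|m),$$

whether $f$ ranges over continuous or bounded measurable functions. The analogue of (3) is

$$\int e^{J^f/\gamma}\,d\Pi_\gamma=1. \tag{9}$$

By uniform approximation, it suffices to prove (9) for simple $f$. Let $e^f=c_i$ on the cell $B_i$. Put $\alpha_i=\theta\nu_0(B_i)/\gamma$, and discard the cells with $\alpha_i=0$. Then

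$$\prod_ic_i^{-\alpha_i}=\int_{(0,\infty)^n}e^{-c\cdot u}\prod_i\frac{u_i^{\alpha_i-1}}{\Gamma(\alpha_i)}\,du=\int m(e^f)^{-\theta/\gamma}\,\Pi_\gamma(dm).$$

For the second equality, write $u=sx$ with $x$ in the simplex and integrate over $s>0$. This proves (9).

**Upper bound for $V=0$.** Consider the closed sets $\{J^f\le r\}$ for $f\in C(E)$, and $\{m:m(\phi)=0\}$ for continuous $\phi\ge0$ with $\nu_0(\phi)=0$. Their intersection is $\{S\le r\}$, which is therefore compact. The complements of the first sets have probability at most $e^{-r/\gamma}$, by (9). The complements of the second are null. Since $M$ is compact, a closed set $F$ disjoint from $\{S\le r\}$ misses a finite intersection of these sets. So $\Pi_\gamma(F)\le Ne^{-r/\gamma}$.

**Lower bound for $V=0$.** The variational formula gives $H(\pi\nu_0|\pi m)\le H(\nu_0|m)$. So the partition of Section 3.4, with $\lambda=\nu_0$, reduces the problem to finite $E$ with $p=\nu_0$ strictly positive.

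If $S(x)<\infty$, then $x$ is strictly positive. Take $f_i=\log(p_i/x_i)$. Then

$$S(z)-J^f(z)=\theta\Big[\log\sum_ip_i\frac{z_i}{x_i}-\sum_ip_i\log\frac{z_i}{x_i}\Big].$$

By strict concavity of the logarithm, this vanishes exactly when $z=x$. Apply Lemma 3(b) to small neighbourhoods of $x$.

**Selection.** Apply Lemma 3(a) to the bounded continuous function $V(m)$. The case $F=G=M$ gives the normalizing constant. ∎

## 6. Comparison with the statements in [1]

### 6.1 The rate functions

For paths, [1] assumes that $\nu$ has full support. The condition $\mu_t\prec\lambda$ is then automatic.

**Theorems 2.1, 2.2 and 3.3 of [1]** are our theorems for finite $E$ and $V=0$. Formula (3.7) there also gives infinite cost to paths that reach the boundary, when all $x_i(0)$ and $ap_i$ are positive. This agrees with (6). Indeed, $v_i^2\ge-4ap_i(\dot x_i+ax_i)$, so

$$\int_0^t\frac{v_i^2}{x_i}\,ds\ge-4ap_i\Big(\log\frac{x_i(t)}{x_i(0)}+at\Big),$$

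which diverges as $t$ approaches the first zero of $x_i$.

**Theorem 3.5 of [1]** expresses the rate as $\sup_fJ_T^f$ over $f\in C^{1,0}([0,T]\times E)$. The proof of Lemma 4 applies unchanged to this class.

**Theorems 3.6 and 3.7 of [1]** express the rate as

$$\int_0^T\sup_{\phi\in C^\infty}\Big[\dot\mu_t(\phi)-\mu_t(A\phi)-\operatorname{Cov}_{\mu_t}(\phi,W_{\mu_t})-\tfrac12\operatorname{Var}_{\mu_t}(\phi)\Big]dt. \tag{10}$$

As in [1, (3.17)], the derivative means that $\mu_t(\phi)=\nu(\phi)+\int_0^t\dot\mu_s(\phi)\,ds$.

If $\mu$ has a control, completing the square shows that (10) equals $I_V(\mu)$. Conversely, if (10) is finite, then $\ell^f_T(\mu)\le C+\|f\|^2$ for test functions with smooth $\phi_k$. The Riesz argument of Lemma 4 then gives a control. So (10) is $I_V$.

The local LDP of Theorem 3.7 follows from our full LDP. The level sets lie in the path space used there, because (2) implies continuity in total variation.

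### 6.2 The finer topologies

Theorems 2.4 and 3.4 of [1] use setwise convergence on an algebra $\mathcal A$ of subsets of $[0,1]$. In Theorem 2.4, $\mathcal A$ is the Borel σ-field, which gives the τ-topology. In Theorem 3.4, $\mathcal A$ is generated by the intervals $[0,t]$, $0<t<1$.

Both proofs take a projective limit over finite partitions. This limit is the space of *finitely* additive probabilities on $\mathcal A$. It equals our space $M$ when $E$ is the Stone space of $\mathcal A$. Continuous functions on that compact space correspond to uniform limits of $\mathcal A$-simple functions.

Fleming–Viot paths are almost surely τ-continuous [15], a fact that [1] uses to define their law in this topology. Also, (1) holds for bounded measurable functions. So Theorems 1 and 2 apply to the Stone space, and **they give the full LDP, with good rate function, on both projective limits**.

At countably additive points, the rates are those printed in [1]:

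- Entropies and controls are unchanged, because $\mathcal A$ generates the Borel sets.
- When $\mathcal A$ is the Borel σ-field, $m\prec\nu_0$ means $m\ll\nu_0$. This gives [1, (2.18)].
- For the interval algebra, $I$ is the supremum of the actions of the finite projections, as in [1, (3.14)]. One inequality is the Cauchy–Schwarz step in Section 3.4. The other follows from Lemma 4, on approximating each $\phi_k$ uniformly by $\mathcal A$-simple functions.

Restricting to countably additive measures gives the lower bound for open sets and the upper bound for compact sets, with exactly the topologies and rates of Theorems 2.4 and 3.4.

### 6.3 The assertions that are false

The paper [1] identifies the projective limit with its countably additive part. It thereby also claims compact level sets, and the upper bound for all closed sets, on that smaller space. Both claims fail. Take $\theta>0$ and $V=0$, and let $\nu=\nu_0$ be Lebesgue measure. Put $B_n=(\frac12,\frac12+\frac1n]$ for $n\ge4$.

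**Equilibrium (Theorems 2.4 and 2.5 of [1]).** Let $F$ be the set of measures with an atom of mass at least $\frac12$. It is weakly closed, hence τ-closed, and the printed rate is infinite on it. In the stick-breaking representation [16], the first atom has a Beta$(1,\theta/\gamma)$ mass. So $\Pi_\gamma(F)\ge2^{-\theta/\gamma}$, and the upper bound fails.

The measures $\frac12\nu_0+\frac12\mathrm{Unif}(B_n)$ have rate at most $\theta\log2$ and converge weakly to a point of $F$. So compactness fails too. Theorem 2 is the correct statement in the weak topology, as in [2].

Theorem 2.5 of [1] also allows discontinuous $V$, and then even its lower bound can fail. Take $V=c\,1_{\{x=y\}}$ with $c>8\theta\log2$. The printed rate vanishes at $\nu_0$. But the open set of measures whose atoms all have mass below $\frac18$ has $\Pi^V_\gamma$-probability at most $2^{\theta/\gamma}e^{-c/(8\gamma)}$.

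**Paths (Theorem 3.4 of [1]).** Let $\mu^n_t$ be uniform on $B_n$ and on its complement, with $\mu^n_t(B_n)=w_t=\frac1n+\frac{t^2}{2T^2}$. Then

$$I(\mu^n)=\frac12\int_0^T\frac{\big(\dot w_t+a(w_t-\frac1n)\big)^2}{w_t(1-w_t)}\,dt\le C:=\frac{(2+aT)^2}{T}.$$

The sets $F_n=\{\mu:\mu_T(B_n)\ge\frac12\}$ are closed in the interval topology, and they decrease to the empty set. Each meets $\{I\le C\}$, so this level set is not compact.

Since $\mu^n$ is interior to $F_n$, the lower bound gives $\gamma_n\to0$ with $P_{\gamma_n}(F_n)>e^{-(C+1)/\gamma_n}$. Also $I(X)=\infty$ almost surely, because $\int x\,X_t(dx)$ has nonzero quadratic variation. By inner regularity, $F_n\cap\{I=\infty\}$ contains a weakly closed set $F_n'$ with the same probability bound.

In the interval topology the family $(F_n')$ is locally finite, so its union $F$ is closed. The rate is infinite on $F$, yet $\limsup\gamma\log P_\gamma(F)\ge-C-1$. So the upper bound for closed sets fails.

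Theorems 1 and 2 cover both ways of repairing these statements: using the weak topology, or keeping the finer topology on the whole projective limit.

## References

1. D. A. Dawson and S. Feng, Large deviations for the Fleming–Viot process with neutral mutation and selection, *Stochastic Process. Appl.* 77 (1998), 207–232. Numbering follows arXiv:math/9809203.
2. D. A. Dawson and S. Feng, Large deviations for the Fleming–Viot process with neutral mutation and selection, II, *Stochastic Process. Appl.* 92 (2001), 131–162.
3. S. Feng and J. Xiong, Large deviations and quasi-potential of a Fleming–Viot process, *Electron. Commun. Probab.* 7 (2002), 13–25.
4. P. Fatheddin and J. Xiong, Large deviation principle for some measure-valued processes, arXiv:1204.3501.
5. J. Lynch and J. Sethuraman, Large deviations for processes with independent increments, *Ann. Probab.* 15 (1987), 610–627.
6. A. J. Ganesh and N. O'Connell, A large-deviation principle for Dirichlet posteriors, *Bernoulli* 6 (2000), 1021–1034.
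7. P. Perrault, Perturbed Kullback–Leibler deviation bounds for Dirichlet processes, arXiv:2503.17255.
8. D. A. Dawson and J. Gärtner, Large deviations from the McKean–Vlasov limit for weakly interacting diffusions, *Stochastics* 20 (1987), 247–308.
9. C. Kipnis, S. Olla and S. R. S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, *Comm. Pure Appl. Math.* 42 (1989), 115–137.
10. A. de Acosta, A general nonconvex large deviation result II, *Ann. Probab.* 32 (2004), 1873–1901.
11. L. Bertini, C. Landim and M. Mourragui, Dynamical large deviations for the boundary driven weakly asymmetric exclusion process, *Ann. Probab.* 37 (2009), 2357–2403.
12. D. A. Dawson, Geostochastic calculus, *Canad. J. Statist.* 6 (1978), 143–168.
13. D. M. Cifarelli and E. Regazzini, Distribution functions of means of a Dirichlet process, *Ann. Statist.* 18 (1990), 429–442.
14. M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, *Comm. Pure Appl. Math.* 28 (1975), 1–47.
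15. T. Shiga, A stochastic equation based on a Poisson system for a class of measure-valued diffusion processes, *J. Math. Kyoto Univ.* 30 (1990), 245–279.
16. J. Sethuraman, A constructive definition of Dirichlet priors, *Statist. Sinica* 4 (1994), 639–650.
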